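# Exact dust cosmologies with periodically distributed inhomogeneities, from the big bang to collapse

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct exact solutions of the Einstein equations for dust, with Λ ≥ 0, whose inhomogeneities grow from the big bang. The free datum is an arbitrary smooth three-metric at the singularity, and it determines the solution uniquely. For a periodic datum, let ε measure the squared ratio of the cell size to the Hubble radius. We prove that for small ε the solution exists up to any given time before its Newtonian counterpart breaks down. Its density and expansion agree with the Newtonian ones up to O(ε|ln ε|), which is optimal apart from the logarithm. Neither symmetry nor a small density contrast is assumed. The backreaction on the average expansion is O(ε), while for Λ = 0 every nonzero density profile produces collapsing regions. For Λ > 0 and small amplitude the solutions are future complete.

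## 1 Introduction

Sikora and Głód [1] extended their earlier model [2] to a lattice of growing inhomogeneities on the Einstein–de Sitter (EdS) background. Their metric is a fourth-order polynomial in the amplitude and is invariant under permutations of the spatial coordinates. Its source is only approximately dust, which they check in examples with density contrast near 0.2. They list as limitations the symmetry, the flat background with Λ = 0, and the absence of collapse. Curvature and Λ were later included at second order [3].

Growing modes without symmetry have long been known as formal series generated by a three-metric at the big bang [4, 5]. Anguige and Tod [6] proved existence and uniqueness of the corresponding exact solutions for $p=w\rho$ with $0<w\le1$. For dust they had to assume spatial homogeneity, which is also assumed in the extension [7] to Λ > 0. Away from the big bang, Friedmann dust models with Λ > 0 are future stable [8]. The recent stability theorem for EdS [9] requires pressure.

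The Newtonian limit of dust in comoving coordinates was derived formally by Matarrese and Terranova [10]. Rigorous cosmological Newtonian limits for fluids with pressure are due to Oliynyk [11], locally in time, and to Liu and Oliynyk [12], globally to the future for small perturbations with Λ > 0. These theorems start from a regular hypersurface. They do not follow a mode from the big bang, when it is larger than the horizon, into the nonlinear regime.

Here we give such a construction for exact dust. Theorem 1 provides existence and uniqueness in the dust case left open in [6], with a lifespan that is uniform as the scale of the inhomogeneities shrinks. Theorem 2, the main result, continues the periodic solutions through the nonlinear regime with an error bound. Two corollaries concern backreaction and collapse.

## 2 Model construction

We set $G=c=1$. On a closed oriented three-manifold $M$, consider the metric

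$$g=-dt^2+a(t)^2\gamma(t),\qquad H^2=(\dot a/a)^2=\varepsilon(a^{-3}+\mu),\qquad \Lambda=3\varepsilon\mu, \tag{1}$$

with constants $\varepsilon>0$ and $\mu\ge0$. The source is dust with four-velocity $\partial_t$ and density $8\pi\rho=3\varepsilon a^{-3}(1+\delta)$. If lengths are measured in units of the cell size $L$ at $a=1$, then $\varepsilon=\Omega_{m0}(H_0L)^2$ and $\mu=\Omega_{\Lambda0}/\Omega_{m0}$. We write

$$N=\ln a,\qquad \Omega=\frac1{1+\mu a^3},\qquad \nu=2-\tfrac32\Omega,\qquad \mathcal H^2=(aH)^2=\frac{\varepsilon}{a\Omega}.$$

Define the $(1,1)$-tensor $K=\Sigma+\frac13\Theta\,\mathbb 1$, with $\Sigma$ trace-free, by $\partial_N\gamma=2\gamma K$. The expansion tensor of the dust is $H(\mathbb 1+K)$, and its trace is $\theta=H(3+\Theta)$.

Given a smooth metric $\gamma_0$ on $M$, called the *seed*, we seek an exact solution with

$$\gamma=\gamma_0+O(a),\qquad K=O(a)\qquad\text{in every } C^n(M)\text{ as }a\to0. \tag{2}$$

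### 2.1 Field equations

Below, $\nabla$, $\mathrm{Ric}$, $R$ and all contractions refer to $\gamma$. A prime denotes the $N$-derivative of components in an orthonormal frame transported by $\partial_Ne_i=-Ke_i$. A circle denotes the symmetric trace-free part, and $(\operatorname{curl}T)_{ij}=\epsilon_{kl(i}\nabla^kT_{j)}{}^l$. Let $H^2E$ and $H^2B$ be the frame components of the electric and magnetic Weyl tensors.

In these variables the standard equations of irrotational dust [13] are

$$
\begin{aligned}
\delta'&=-(1+\delta)\Theta,\\
\Theta'&=-\nu\Theta-\tfrac32\Omega\delta-\operatorname{tr}K^2,\\
\Sigma'&=-\nu\Sigma-E-\tfrac23\Theta\Sigma-(\Sigma\Sigma)^\circ,\\
E'&=\mathcal H^{-1}\operatorname{curl}B-3(1-\Omega)E-\tfrac32\Omega(1+\delta)\Sigma-\Theta E+3(\Sigma E)^\circ,\\
B'&=-\mathcal H^{-1}\operatorname{curl}E-3(1-\Omega)B-\Theta B+3(\Sigma B)^\circ .
\end{aligned}\tag{3}
$$

The Codazzi and Gauss equations are

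$$\operatorname{div}K=\nabla\Theta,\qquad \operatorname{curl}\Sigma=\mathcal HB, \tag{4}$$

$$\mathcal H^{-2}R=6\Omega\delta-4\Theta-\tfrac23\Theta^2+|\Sigma|^2,\qquad \mathcal H^{-2}\mathrm{Ric}^\circ=E-(1+\tfrac13\Theta)\Sigma+(\Sigma\Sigma)^\circ. \tag{5}$$

Since $K$ commutes with $\Sigma$, we have $\Sigma'=\partial_N\Sigma$ as $(1,1)$-tensors. Eliminating $E$ and $\delta$ by (5) gives

$$
\begin{aligned}
\partial_N\Sigma+(\nu+1+\Theta)\Sigma&=-\mathcal H^{-2}\mathrm{Ric}^\circ,\\
\partial_N\Theta+(\nu+1)\Theta+\tfrac12\Theta^2+\tfrac34|\Sigma|^2&=-\tfrac14\mathcal H^{-2}R.
\end{aligned}\tag{6}
$$

The use of the Weyl tensor to obtain a symmetric hyperbolic system in a comoving frame is due to Friedrich [14]. We need in addition an energy with the correct growth rate, uniformly in ε.

### 2.2 The linear terms

Introduce

$$U=(U_1,\dots,U_5)=\Big(\sqrt{\tfrac32}\,\delta,\ \Omega^{-1/2}\Theta,\ \sqrt{\tfrac32}\,\Omega^{-1/2}\Sigma,\ \Omega^{-1/2}E,\ \Omega^{-1/2}B\Big).$$

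Let $*$ denote a contraction with uniformly bounded coefficients that depend only on time. Then (3) becomes

$$U'=\mathcal H^{-1}\mathcal CU+\mathcal LU+\sqrt\Omega\,U*U,\qquad \mathcal CU=(0,0,0,\operatorname{curl}U_5,-\operatorname{curl}U_4). \tag{7}$$

The operator $\mathcal C$ is skew-symmetric in $L^2$. Using $(\Omega^{-1/2})'=\frac32(1-\Omega)\Omega^{-1/2}$, we find

$$U\cdot\mathcal LU=-\sqrt{6\Omega}\,U_1U_2-\tfrac12U_2^2-\tfrac12|U_3|^2-\sqrt{\tfrac32}(1+\Omega)\,U_3\cdot U_4-\tfrac32(1-\Omega)\big(|U_4|^2+|U_5|^2\big).$$

On the pair $(U_1,U_2)$, the form $\sqrt\Omega|U|^2-U\cdot\mathcal LU$ has positive diagonal and determinant $\frac12(\sqrt\Omega-\Omega)\ge0$. On $(U_3,U_4)$, the form $\Omega|U|^2-U\cdot\mathcal LU$ has positive diagonal and determinant $\frac18(1-\Omega)(3+7\Omega)\ge0$. Therefore

$$U\cdot\mathcal LU\le\sqrt\Omega\,|U|^2. \tag{8}$$

The corresponding growth function, which solves $D'=\sqrt\Omega\,D$, is

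$$D(a)=a\left(\frac{2}{1+\sqrt{1+\mu a^3}}\right)^{2/3}\le a .$$

For Λ = 0 it is exactly the growing mode $D=a$. For Λ > 0 it increases to $D_\infty=(4/\mu)^{1/3}$.

### 2.3 The nonlinear terms

Let $\|\cdot\|_{H^s}$ be the Sobolev norm defined by $\gamma(N)$ and its connection, and put $\omega=\sqrt\Omega+\sqrt{\varepsilon/a}$.

**Lemma 1.** *Every smooth dust solution of the form (1) satisfies*

$$\frac{d}{dN}\|U\|_{H^s}\le\Big[\sqrt\Omega+C_s\,\omega\,\big(\|U\|_\infty+\|U\|_\infty^2\big)\Big]\|U\|_{H^s}, \tag{9}$$

*where $C_s$ depends only on the integer $s\ge0$.*

*Proof.* Apply $\nabla^n$, $n\le s$, to (7). The commutator with the time derivative is $(\nabla T)'-\nabla T'=K*\nabla T+\nabla K*T$, and $K$ is $\sqrt\Omega$ times a linear expression in $U$. Thus

$$(\nabla^nU)'=(\mathcal H^{-1}\mathcal C+\mathcal L)\nabla^nU+\sqrt\Omega\sum_{j\le n}\nabla^jU*\nabla^{n-j}U+\mathcal H^{-1}\sum_{j\le n-1}\nabla^j\mathrm{Ric}*\nabla^{n-1-j}U. \tag{10}$$

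Here $\mathcal C$ and $\mathcal L$ do not act on the $n$ new indices. We used that Ric determines the curvature in three dimensions.

The factor $\mathcal H^{-1}$ is large inside the horizon, but (5) compensates for it:

$$\mathcal H^{-1}\mathrm{Ric}=\sqrt{\varepsilon/a}\,(\mathbb 1*U+U*U).$$

Hamilton's inequality [15, §12] states that on a closed manifold

$$\|\nabla^jT\|_{L^{2n/j}}\le C\|T\|_\infty^{1-j/n}\|\nabla^nT\|_{L^2}^{j/n},$$

with $C$ independent of the metric. With Hölder's inequality, it bounds the $L^2$ norm of a product of $p$ factors $U$ carrying at most $s$ derivatives in total by $C\|U\|_\infty^{p-1}\|U\|_{H^s}$.

Now pair (10) with $\nabla^nU$, integrate, and sum over $n$. The term with $\mathcal C$ vanishes, and (8) bounds the term with $\mathcal L$. The volume form contributes a factor $\Theta=\sqrt\Omega\,U_2$, which is included in (9). ∎

We use the local existence theorem for dust [16, 8]: smooth data with $\rho>0$ that satisfy the constraints on a closed manifold have a smooth local development, unique up to isometry. If the dust is initially normal to the slice, Gaussian coordinates are comoving and give the form (1).

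Lemma 1 then yields a **continuation principle**: a solution extends past any finite $a>0$ up to which $\|U\|_\infty$ stays bounded. Indeed, the metrics remain uniformly equivalent and (9) bounds every $\|U\|_{H^s}$. Integrating $\partial_N\gamma=2\gamma K$ and $\partial_N\Gamma=\mathbb 1*\nabla K$ bounds all coordinate derivatives, by induction on their order. The data therefore have a smooth limit with $\rho>0$, and the local theorem applies again.

### 2.4 Exact solution

The scalar embeddings $H^1\subset L^6$ and $W^{1,6}\subset L^\infty$, with Kato's inequality, give $\|T\|_\infty\le C_S\|T\|_{H^2}$ for tensors. One constant $C_S$ serves for all metrics with $\frac12\gamma_0\le\gamma\le2\gamma_0$. We measure the amplitude of the seed by

$$\kappa_s=\varepsilon^{-1}\|\mathrm{Ric}[\gamma_0]\|_{H^s(\gamma_0)} .$$

**Theorem 1.** *There is $c>0$, depending only on $C_S$, such that every smooth seed generates a unique smooth dust solution (1) satisfying (2) on the interval of $a$ where*

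$$\kappa_2\big(D+\sqrt{\varepsilon D}\big)<c. \tag{11}$$

*There $\|U\|_{H^s}\le C_s\kappa_sD$ for all $s\ge2$. As $a\to0$, in every $C^n$,*

$$\delta=\frac{a\,R[\gamma_0]}{10\varepsilon}+O(a^2),\qquad \Theta=-\frac{a\,R[\gamma_0]}{10\varepsilon}+O(a^2). \tag{12}$$

*The remainders in (2) and (12) are uniform in $\varepsilon\le1$ if $\mu$, the $\kappa_s$ and the $C^n$ norms of $\gamma_0^{\pm1}$ are bounded. If Λ > 0 and (11) holds for $D=D_\infty$, the solution is future causally geodesically complete.*

*Proof. Existence.* As in other constructions from a singularity, such as [17], we take a limit of solutions started at $a_0\to0$. At $a_0$ put $\gamma=\gamma_0$ and $K=0$. The momentum constraint holds trivially. The Hamiltonian constraint defines $\delta=a_0R[\gamma_0]/(6\varepsilon)$, which exceeds $-1$ for small $a_0$. By (4) and (5), $\|U(a_0)\|_{H^s}\le C\kappa_sD(a_0)$.

Assume for the moment that $\|U\|_\infty\le1$ and $\frac12\gamma_0\le\gamma\le2\gamma_0$. By (9), the ratio $y=\|U\|_{H^2}/D$ obeys $y'\le C\omega Dy^2$. Since $D(\tilde a)\le\min(\tilde a,D(a))$ for $\tilde a\le a$,

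$$\int_{-\infty}^N\omega D\,dN\le D+4\sqrt{\varepsilon D}.$$

For small $c$, condition (11) therefore gives $y\le C\kappa_2$. Consequently $\|U\|_\infty\le Cc$ and $\int\|K\|_\infty dN\le C\kappa_2\int\sqrt\Omega\,D\,dN\le Cc$. This improves both assumptions, so the solution persists throughout (11).

Inequality (9) now gives $\|U\|_{H^s}\le C_s\kappa_sD$. As in the continuation principle, $\gamma-\gamma_0$ and $K$ are $O(a)$ in every $C^n$. None of these bounds depends on $a_0$. By the Arzelà–Ascoli theorem, a subsequence converges smoothly on compact time intervals to a solution satisfying (2).

*Expansion.* By (3), the pair $(\delta,\Theta)$ satisfies

$$\partial_N\binom{\delta}{\Theta}=A\binom{\delta}{\Theta}+O(a^2),\qquad A=\begin{pmatrix}0&-1\\-\frac32&-\frac12\end{pmatrix}. \tag{13}$$

The eigenvalues of $A$ are $1$, with eigenvector $(1,-1)$, and $-\frac32$. A solution bounded as $a\to0$ is thus $af\cdot(1,-1)+O(a^2)$ for some function $f$ on $M$. Dividing the first equation of (5) by $a$ and letting $a\to0$ gives $10f=R[\gamma_0]/\varepsilon$.

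*Uniqueness.* Fix ε and take two solutions satisfying (2). Suppose their $\gamma$ and $K$ differ by $O(a^j)$ in every $C^n$, as they do for $j=1$. In (6) we have $\mathcal H^{-2}=O(a)$ and $\nu+1\ge\frac32$. Integration from $a=0$ shows that the difference of the $K$, and hence of the $\gamma$, is $O(a^{j+1})$. By induction and (4), (5), all variables agree to infinite order at $a=0$.

The manifold $M$ is parallelizable. Transport one global $\gamma_0$-orthonormal frame from $a=0$ in each solution. The coefficients $\Gamma_{ijk}=\gamma(\nabla_{e_i}e_j,e_k)$ obey

$$\partial_N\Gamma_{ijk}=-K_{il}\Gamma_{ljk}+\nabla_jK_{ik}-\nabla_kK_{ij}.$$

By (4), the last two terms equal $\mathcal H$ times a linear expression in $B$. Hence $(e_i,\mathcal H^{-1}\Gamma_{ijk},U)$ solves a symmetric hyperbolic system. Its coefficients and their spatial derivatives are bounded as $a\to0$.

The $L^2$ norm $d(a)$ of the difference of the two solutions therefore satisfies $d(a)\le(a/\tilde a)^Cd(\tilde a)$. Since $d$ vanishes to infinite order, letting $\tilde a\to0$ gives $d=0$.

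*Completeness.* Under the last hypothesis the solution exists for all $t>0$. For small $c$ we have $|K|\le\frac12$, so the expansion tensor is positive definite. Along a future-directed causal geodesic with affine parameter $\tau$, the quantity $dt/d\tau$ is then nonincreasing. Since $M$ is compact, $t\to\infty$ along an inextendible geodesic, and so $\tau\to\infty$. ∎

## 3 Model properties

From now on $M=\mathbb R^3/\mathbb Z^3$, with coordinates $q$, and $\mu$ is fixed. We take

$$\gamma_0=\mathbb 1+\varepsilon b+O(\varepsilon^2),\qquad \delta_1=\tfrac1{10}\big(\partial_i\partial_jb_{ij}-\Delta b_{ii}\big), \tag{14}$$

where $b$ is any smooth periodic symmetric tensor and the remainder is measured in every $C^n$. Primordial gravitational waves are thus allowed. The $\kappa_s$ are bounded as $\varepsilon\to0$, and $R[\gamma_0]/(10\varepsilon)=\delta_1+O(\varepsilon)$. Every smooth $\delta_1$ of mean zero occurs, for instance with $b=-5(\Delta^{-1}\delta_1)\mathbb 1$.

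The example of [1] has a seed of this conformally flat type, with $\mu=0$, $\varepsilon\approx1.4\times10^{-4}$ and

$$\delta_1=\tfrac{2}{45}\sum_{i=1}^3\big(\sin2\pi q_i+\tfrac12\sin10\pi q_i\big).$$

We write $\|\cdot\|_s$ for the coordinate Sobolev norms.

### 3.1 Density distribution

We compare the model with Newtonian dust in comoving Eulerian coordinates $x$:

$$\partial_N\hat\delta+\operatorname{div}\big((1+\hat\delta)v\big)=0,\qquad \partial_Nv+v\cdot\partial v+\nu v=-\partial\Phi,\qquad \Delta\Phi=\tfrac32\Omega\hat\delta. \tag{15}$$

Here $v$ is the gradient of a periodic function. Put $\hat K=\partial v$ and $\hat\Theta=\operatorname{div}v$. Along the flow, $\hat\delta$ and $\hat\Theta$ obey the first two equations of (3).

The growing mode of (15) is the solution studied in Lagrangian perturbation theory [18]. We need the following facts about it.

**Lemma 2.** *There is a unique smooth solution of (15), on a maximal interval $(0,a_*)$, with $(\hat\delta,\hat\Theta)=a(\delta_1,-\delta_1)+O(a^2)$ in every $C^n$. If $a_*<\infty$, then $\hat\Theta$ is unbounded below.*

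*Proof.* Since $v=\partial\Delta^{-1}\hat\Theta$, the pair $Z=(\sqrt{3/2}\,\hat\delta,\hat\Theta)$ solves a transport system with a nonlocal source of order zero. In these variables $A$ is symmetric. The usual commutator and product estimates give local solvability and

$$\frac d{dN}\|Z\|_s\le\big[1+Ca^3+C_s(\|Z\|_\infty+\|\partial v\|_\infty)\big]\|Z\|_s. \tag{16}$$

Start from $(\hat\delta,\hat\Theta)=a_0(\delta_1,-\delta_1)$ at $a_0$. By (16), $Z=O(a)$ on an interval independent of $a_0$. Equation (13) then holds and gives the stated expansion uniformly. We pass to the limit $a_0\to0$ as before.

The difference of two such solutions is $O(a^2)$, and its $L^2$ norm grows at a rate at most $1+Ca$. It therefore vanishes.

Finally, $\hat\delta>-1$ and the equation for $\hat\Theta$ give $\hat\Theta\le3$. If $\hat\Theta$ is also bounded below up to a finite time, then $Z$ is bounded. The Beale–Kato–Majda inequality [19], applied to $\partial v=\partial\partial\Delta^{-1}\hat\Theta$, reads

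$$\|\partial v\|_\infty\le C(1+\|\hat\Theta\|_\infty)\ln(e+\|\hat\Theta\|_2).$$

With (16) it bounds every $\|Z\|_s$, so the solution continues. ∎

Let $x=X(a,q)$ be the flow of $v$, with $X\to q$ as $a\to0$. We pull back all hatted quantities by $X$. Let $\hat\gamma$ be the pullback of the Euclidean metric. It is flat and satisfies $\partial_N\hat\gamma=2\hat\gamma\hat K$. Because $v$ is a gradient, the pair $(\hat\gamma,\hat K)$ also satisfies the first equation of (4).

**Theorem 2.** *Fix an integer $s\ge3$ and $0<a_1<a_*$. There are $\varepsilon_0,C>0$ such that, for $\varepsilon<\varepsilon_0$, the exact solution with seed (14) exists on $0<a\le a_1$. With $\ell=|\ln\varepsilon|$, it satisfies there*

$$
\begin{aligned}
\|\delta-\hat\delta\|_s+\|\Theta-\hat\Theta\|_s&\le Ca\,\varepsilon\ell,\\
\|\gamma-\hat\gamma\|_s&\le C\varepsilon(1+a\ell),\\
\|K-\hat K\|_s&\le C\sqrt{a\,\varepsilon\ell}.
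\end{aligned}\tag{17}
$$

The first bound cannot be improved beyond removing $\ell$. Indeed, for $\gamma_0=e^{2\varepsilon\zeta}\mathbb 1$, formula (12) gives

$$\lim_{a\to0}\frac{\delta-\hat\delta}{a}=\frac\varepsilon5\big(4\zeta\Delta\zeta-|\partial\zeta|^2\big)+O(\varepsilon^2),$$

and the bracket has nonzero mean unless $\zeta$ is constant.

### 3.2 Why does the model stay close to the Newtonian one?

We now prove Theorem 2. Subtracting the Newtonian solution directly in (3) would leave errors multiplied by $\mathcal H^{-1}$. We therefore use Lemma 1 only for bounds, and recover the metric from its small curvature by an elliptic estimate.

Put

$$h=\gamma-\hat\gamma,\qquad k=K-\hat K,\qquad z=(\delta-\hat\delta,\ \Theta-\hat\Theta).$$

Constants below are independent of ε, and $O(\cdot)$ refers to $\|\cdot\|_s$ unless stated otherwise. The Sobolev norms in $q$ and in $x$ are uniformly equivalent for $a\le a_1$.

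Theorem 1 covers an interval $(0,a_\flat]$ independent of ε. Together with Lemma 2 it gives

$$h=O(\varepsilon),\qquad k=O(a),\qquad z=O(\varepsilon a)\qquad\text{for }a\le\varepsilon. \tag{18}$$

This proves (17) for $a\le\varepsilon$. Suppose now that the solution exists up to some $a_2\in[\varepsilon,a_1]$ and satisfies

$$\|h\|_s+\|k\|_s+\|z\|_s\le\varepsilon^{1/4}. \tag{19}$$

We derive (17) on this interval, with constants independent of $a_2$.

**Step 1: uniform bounds.** On $[a_\flat,a_2]$, assumption (19) bounds $\delta$ and $K$ in $H^2$, and $\mathcal H\le C\sqrt\varepsilon$. The last two equations of (3) are linear in $W=(E,B)$, with a source bounded in $H^2$. Repeat the proof of Lemma 1 for these two equations, using that $H^2$ is an algebra. Only the curvature commutator is nonlinear in $W$, so

$$\frac d{dN}\|W\|_{H^2}\le C(1+\|W\|_{H^2})+C\sqrt\varepsilon\,\|W\|_{H^2}^2 .$$

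The interval has bounded length in $N$, so $W$ is bounded in $H^2$ for small ε. Thus $\|U\|_\infty\le Ca$ on $(0,a_2]$, and (9) bounds all higher norms by $Ca$. Using also (3) and (5), we obtain in every Sobolev norm

$$\delta,\ K,\ \partial_NK=O(a),\qquad \mathrm{Ric}=O(\varepsilon). \tag{20}$$

The quantities $\hat\delta$, $\hat K$ and $\partial_N\hat K$ are also $O(a)$.

For $a\ge\varepsilon$ define the nondecreasing functions

$$m(a)=\varepsilon+\sup_{\tilde a\le a}\|h(\tilde a)\|_s,\qquad I(a)=\int_\varepsilon^am\,\frac{d\tilde a}{\tilde a},\qquad F(a)=\int_\varepsilon^a(m+I)\,d\tilde a .$$

**Step 2: interpolation in time.** We have

$$\partial_Nh=2\hat\gamma k+2hK, \tag{21}$$

and $\partial_N^2h=O(a)$ by (20). Taylor's formula on $[N-\tau,N]$ gives $\|\partial_Nh\|_s\le2m/\tau+Ca\tau$ for every $\tau>0$. Optimizing over $\tau$ yields

$$\|k\|_s^2\le Cam. \tag{22}$$

**Step 3: density and expansion.** The difference of the equations for $\Theta$ and $\hat\Theta$ contains $2\operatorname{tr}(\hat Kk)+\operatorname{tr}k^2$. The second term is $O(am)$ by (22). By (21), the first is a time derivative up to the same error:

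$$2\operatorname{tr}(\hat Kk)=\partial_Np+O(am),\qquad p=\operatorname{tr}(\hat K\hat\gamma^{-1}h)=O(am).$$

Hence $\tilde z=z+(0,p)$ satisfies

$$\partial_N\tilde z=A\tilde z+O(a\|\tilde z\|_s)+O(am).$$

With the weight $\sqrt{3/2}$ on the first component, $A$ is symmetric with largest eigenvalue $1$. Also $\tilde z(\varepsilon)=O(\varepsilon^2)$ by (18). Gronwall's inequality gives $\|\tilde z\|_s\le Ca(\varepsilon+I)$, and so

$$\|z\|_s\le Ca(m+I). \tag{23}$$

**Step 4: the metric up to its mean.** Let $V^k=\gamma^{ij}(\Gamma-\hat\Gamma)^k_{ij}$, where $\Gamma$ and $\hat\Gamma$ are the Christoffel symbols. We evolve $V$ using the momentum constraint, a device from numerical relativity [20]. That constraint gives

$$\gamma^{ij}\partial_N\Gamma^k_{ij}=2\nabla_jK^{jk}-\nabla^k\Theta=\nabla^k\Theta,$$

and likewise for the hatted quantities. Thus

$$\partial_NV^k=\nabla^k\Theta-\hat\nabla^k\hat\Theta-2K^{ij}(\Gamma-\hat\Gamma)^k_{ij}-(\gamma^{ij}-\hat\gamma^{ij})\partial_N\hat\Gamma^k_{ij}.$$

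The right side has $\|\cdot\|_{s-1}$ norm at most $C(\|z\|_s+am)$. By (18) and (23), $\|V\|_{s-1}\le C(\varepsilon+F)$.

In the coordinates $x$,

$$\mathrm{Ric}_{ij}=-\tfrac12\Delta h_{ij}+\partial_{(i}V_{j)}+Q_{ij},\qquad \|Q\|_{s-2}\le C\|h\|_s^2 .$$

Invert the flat Laplacian, use (20), and absorb $Q$ by (19). With $\bar h_{ij}=\int h_{ij}\,d^3x$, the result is

$$\|h\|_s\le C\big(\varepsilon+F+|\bar h|\big). \tag{24}$$

**Step 5: the mean.** Components are still taken in the coordinates $x$. At fixed $q$,

$$\partial_N\,dx^i=\hat K^i{}_j\,dx^j,\qquad \partial_N\,d^3x=\hat\Theta\,d^3x.$$

Let $S$ be the symmetric part of the matrix $\int\Sigma^i{}_j\,d^3x$. Since $\int\hat K\,d^3x=0$, equations (21) and (23) give

$$\partial_N\bar h=2S+O\big(a(m+I)\big).$$

From (6),

$$\partial_NS+(\nu+1)S=\operatorname{sym}\int\Big([\hat K,\Sigma]-(\Theta-\hat\Theta)\Sigma-\mathcal H^{-2}\mathrm{Ric}^\circ\Big)d^3x .$$

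We estimate the three terms separately.

- The matrix $\hat K$ is symmetric, so only the antisymmetric part of the matrix $\Sigma$ contributes to the symmetrized commutator. That part is $O(am)$, because $\Sigma$ is symmetric with respect to $\gamma=\hat\gamma+h$.
- The second term is $O(a(m+I))$ by (23).
- Lemma 3 below, whose proof is independent of this argument, gives $\int\mathrm{Ric}^\circ d^3x=O(\varepsilon m)$. Since $\mathcal H^{-2}\le a/\varepsilon$, the third term is $O(am)$.

Now $S(\varepsilon)=O(\varepsilon)$ and $\nu+1\ge\frac32$, so

$$|S|\le C\varepsilon(\varepsilon/a)^{3/2}+Ca(m+I).$$

One more integration gives $|\bar h|\le C(\varepsilon+F)$.

**Step 6: closing the estimate.** By (24), $m\le C(\varepsilon+F)$. Since $m+I$ is nondecreasing, $F(a)\le a(m+I)$, and hence $\int_\varepsilon^aF\,d\tilde a/\tilde a\le F(a)$. It follows that $I\le C(\varepsilon\ell+F)$ and

$$\frac{dF}{da}=m+I\le C(\varepsilon\ell+F),\qquad F(\varepsilon)=0 .$$

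Therefore $F\le Ca\varepsilon\ell$, $m\le C\varepsilon(1+a\ell)$ and $m+I\le C\varepsilon\ell$. With (22) and (23), this is (17).

For small ε these bounds strictly improve (19). Continuity, Step 1 and the continuation principle then extend the solution and (17) to $a_1$. ∎

### 3.3 Curvature of space

The curvature is pointwise of order ε. The next lemma shows that its mean is smaller.

**Lemma 3.** *Let $\gamma=\mathbb 1+h$ be a smooth metric on the unit torus, with $\|h\|_3$ sufficiently small and $\|\mathrm{Ric}\|_\infty\le C_0\varepsilon$. Then, with $C$ depending only on $C_0$,*

$$\Big|\int\mathrm{Ric}^i{}_j\,d^3x\Big|\le C\varepsilon\,(\varepsilon+\|h\|_3),\qquad \Big|\int R\,d\mathrm{vol}_\gamma\Big|\le C\varepsilon^2 .$$

*Proof.* Choose $\gamma$-harmonic functions $y^i=x^i+\xi^i$, with $\xi^i$ periodic and of mean zero. The equation $\Delta_\gamma\xi^i=-\Delta_\gamma x^i$ is a small perturbation of the flat Poisson equation, so $\|\xi\|_4\le C\|h\|_3$. Hence the $y^i$ are local coordinates, and

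$$\|dy-dx\|_\infty+\|\nabla dy\|_\infty\le C\|h\|_3 .$$

The functions $G^{ij}=dy^i\cdot dy^j$ are the components of the inverse metric in these coordinates. Since $\nabla dy$ consists of their Christoffel symbols, $|\nabla dy|\le C|\nabla G|$. Bochner's formula reads

$$\Delta_\gamma G^{ij}=2\nabla dy^i\cdot\nabla dy^j+2\,\mathrm{Ric}(dy^i,dy^j). \tag{25}$$

By the Poincaré inequality,

$$\|\nabla G\|_{L^2}\le C\|\Delta_\gamma G\|_{L^2}\le C\|h\|_3\|\nabla G\|_{L^2}+C\varepsilon,$$

so $\|\nabla G\|_{L^2}\le C\varepsilon$. Integrating (25) now gives $\int\mathrm{Ric}(dy^i,dy^j)\,d\mathrm{vol}_\gamma=O(\varepsilon^2)$.

Replacing $dy$ by $dx$ and $\gamma$ by $\mathbb 1$ in the contractions and volume form costs $O(\varepsilon\|h\|_3)$. This proves the first claim. For the second, write $R=G_{ij}\,\mathrm{Ric}(dy^i,dy^j)$ and note that $G_{ij}$ differs from a constant matrix by $O(\varepsilon)$ in $L^2$. ∎

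Let $\langle\cdot\rangle$ be the volume average over the cell. Put $a_{\mathcal D}=a\,(\mathrm{Vol}\,\gamma)^{1/3}$ and $\mathcal R=R/a^2$, and define the kinematical backreaction

$$\mathcal Q=\tfrac23\big(\langle\theta^2\rangle-\langle\theta\rangle^2\big)-H^2\langle|\Sigma|^2\rangle.$$

Buchert's exact equations for irrotational dust [21] are

$$3\frac{\dot a_{\mathcal D}^2}{a_{\mathcal D}^2}=8\pi\langle\rho\rangle+\Lambda-\frac{\langle\mathcal R\rangle+\mathcal Q}{2},\qquad \frac d{dt}\big(a_{\mathcal D}^6\mathcal Q\big)+a_{\mathcal D}^4\frac d{dt}\big(a_{\mathcal D}^2\langle\mathcal R\rangle\big)=0 .$$

**Corollary 1.** *In the setting of Theorem 2, $|\langle\mathcal R\rangle|+|\mathcal Q|\le C\varepsilon a\,H^2$ for $0<a\le a_1$.*

*Proof.* By (17), (20) and Lemma 3, $|\langle\mathcal R\rangle|\le C\varepsilon^2a^{-2}$. Integrate the second Buchert equation from the big bang, where the boundary terms vanish by (2):

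$$a_{\mathcal D}^6\big(\mathcal Q+\langle\mathcal R\rangle\big)=4\int_{-\infty}^Na_{\mathcal D}^6\langle\mathcal R\rangle\,\frac{d\ln a_{\mathcal D}}{dN}\,dN .$$

The quantities $(a_{\mathcal D}/a)^{\pm1}$ and $d\ln a_{\mathcal D}/dN$ are bounded. Hence $|\mathcal Q|\le C\varepsilon^2a^{-2}$. The claim follows from $H^2\ge\varepsilon a^{-3}$. ∎

In Newtonian theory the backreaction on a torus vanishes [22]. Its smallness in general relativity is usually argued by assuming a metric close to a Friedmann one [23]. Here it follows from the data at the big bang.

The bound is attained. A seed $e^{2\varepsilon\zeta}\mathbb 1$ has $\int R\,d\mathrm{vol}=2\varepsilon^2\int e^{\varepsilon\zeta}|\partial\zeta|^2d^3q$. For nonconstant $\zeta$, the ratio $\langle\mathcal R\rangle/H^2$ is therefore of exact order $\varepsilon a$ at early times.

### 3.4 Local measurements of the Hubble constant

In [1] the local Hubble constant is obtained from the proper length $d$ of a comoving curve and its rate of change. For any such curve, with unit tangent $n$,

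$$\dot d/d=H\big(1+\overline{K(n,n)}\big),$$

where the bar is the arclength average. By Theorem 2, $\dot d/(Hd)$ differs from its Newtonian value by $O(\sqrt{\varepsilon\ell})$. For the direction-averaged rate $\theta/3H$ the error is $O(\varepsilon\ell)$. Since $\int\hat\Theta\,d^3x=0$, the cell average satisfies $\langle\theta\rangle=3H(1+O(\varepsilon\ell))$.

The local rate, however, can depart from $H$ by any amount.

**Corollary 2.** *Let Λ = 0 and $\delta_1\not\equiv0$. For every $P>0$ there is $a_1$ such that, for all small ε, the exact solution is regular on $(0,a_1]$ and has $\theta<-PH$ on a nonempty open set at $a=a_1$. Corollary 1 holds on this whole interval.*

*Proof.* We first show that $a_*<\infty$, by comparison with spherical collapse as in [24]. Since $\delta_1$ has mean zero, there is a flow line with $\delta_1(q)>0$. Along it put $r=a(1+\hat\delta)^{-1/3}$. The first two equations of (3) give

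$$\dot r=Hr\big(1+\tfrac13\hat\Theta\big),\qquad \ddot r\le-\frac{\varepsilon}{2r^2}.$$

Thus $\dot r^2-\varepsilon/r$ is nonincreasing while $\dot r\ge0$. By Lemma 2 its limit at $a=0$ is $-\frac53\varepsilon\delta_1(q)$. Since $r$ is concave, it follows that $r\le3/(5\delta_1(q))$ at all times. Then $\ddot r$ is bounded above by a negative constant, and $r$ cannot stay positive forever.

Hence $a_*<\infty$. Lemma 2 provides $a_1<a_*$ with $\min\hat\Theta(a_1)<-P-4$. By Theorem 2, $3+\Theta<-P$ near the minimum point for small ε. ∎

Where $\theta<0$ the proper density increases, so these regions are collapsing. The seeds tend to the flat metric in $C^\infty$, and the backgrounds with different ε differ only by a constant rescaling. Corollary 2 is therefore also a nonlinear instability statement for the EdS dust universe, valid for every nonzero profile, including that of [1].

## 4 Conclusions

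We have replaced the approximate lattice model of [1] by exact dust solutions with an arbitrary profile and any Λ ≥ 0. Each is uniquely determined by its metric at the big bang. For small cells we followed the solutions through horizon entry and nonlinear growth, up to any time before the Newtonian solution breaks down. For Λ = 0 this includes turnaround and collapse. Throughout, the averaged expansion obeys the Friedmann equation up to relative terms of order ε.

Three limitations remain. First, we have not computed the constants $c$, $C$ and $\varepsilon_0$, so Theorem 2 does not certify a particular cell size such as the 50 Mpc of [1]. Second, the nonlinear results concern cells much smaller than the Hubble radius and stop before shell crossing. Third, the Hubble rates considered here are defined on slices of constant time. Relating them to observed redshifts and luminosity distances requires a separate study of null geodesics.

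## References

1. S. Sikora, K. Głód, *Construction of the cosmological model with periodically distributed inhomogeneities with growing amplitude*, arXiv:2005.06385.
2. S. Sikora, K. Głód, Phys. Rev. D 99, 083521 (2019).
3. S. Sikora, *Second-order dust perturbations of the non-flat FLRW model with the positive cosmological constant*, arXiv:2207.08488.
4. E. M. Lifshitz, I. M. Khalatnikov, Adv. Phys. 12, 185 (1963).
5. G. L. Comer, N. Deruelle, D. Langlois, J. Parry, Phys. Rev. D 49, 2759 (1994).
6. K. Anguige, K. P. Tod, *Isotropic cosmological singularities I*, arXiv:gr-qc/9903008.
7. P. Tod, *Isotropic cosmological singularities in spatially-homogeneous models with a cosmological constant*, arXiv:0704.2506.
8. M. Hadžić, J. Speck, J. Hyperbolic Differ. Equ. 12, 87 (2015).
9. L. Bernhardt, D. Fajman, Z. Wyatt, *Nonlinear stability of Einstein–de Sitter universes*, arXiv:2607.09326.
10. S. Matarrese, D. Terranova, *Post-Newtonian cosmological dynamics in Lagrangian coordinates*, arXiv:astro-ph/9511093.
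11. T. A. Oliynyk, arXiv:0908.4454, arXiv:0908.2836 and arXiv:1406.6104.
12. C. Liu, T. A. Oliynyk, arXiv:1701.03975 and arXiv:1711.10896.
13. R. Maartens, Phys. Rev. D 55, 463 (1997).
14. H. Friedrich, Phys. Rev. D 57, 2317 (1998).
15. R. S. Hamilton, J. Differential Geom. 17, 255 (1982).
16. Y. Choquet-Bruhat, H. Friedrich, *Motion of isolated bodies*, arXiv:gr-qc/0605096.
17. G. Fournodavlos, J. Luk, *Asymptotically Kasner-like singularities*, Amer. J. Math. 145 (2023).
18. V. Zheligovsky, U. Frisch, J. Fluid Mech. 749, 404 (2014); C. Rampf, B. Villone, U. Frisch, Mon. Not. R. Astron. Soc. 452, 1421 (2015).
19. J. T. Beale, T. Kato, A. Majda, Commun. Math. Phys. 94, 61 (1984).
20. M. Shibata, T. Nakamura, Phys. Rev. D 52, 5428 (1995).
21. T. Buchert, Gen. Relativ. Gravit. 32, 105 (2000).
22. T. Buchert, J. Ehlers, Astron. Astrophys. 320, 1 (1997).
23. S. R. Green, R. M. Wald, Phys. Rev. D 83, 084020 (2011).
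24. E. Bertschinger, B. Jain, Astrophys. J. 431, 486 (1994).
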